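# On the Geometry of Tractable Constraint Satisfaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model-complete core theories extend the notion of a core from finite and ω-categorical templates to arbitrary infinite ones. We show that such a theory can avoid an NP-hard constraint satisfaction problem (CSP) only if its geometry is linear. Specifically, every stable model-complete core theory is one-based or pp-constructs the triangle. No assumption on rank or categoricity is needed. Without stability, hardness still follows as soon as the theory interprets an infinite field.

As an application, we prove that the CSP of every stable ω-categorical expansion of a group is in P or NP-hard. We also answer negatively a question of Bodirsky, Hils and Martin on finitary polymorphisms.

## 1. Introduction

For a structure $\mathfrak A$ with a finite relational signature, CSP($\mathfrak A$) asks whether a given primitive positive (pp) sentence holds in $\mathfrak A$. The problem is NP-hard whenever $\mathfrak A$ pp-constructs the triangle $K_3$ [2]. For finite $\mathfrak A$ it is in P otherwise [12, 18].

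Bodirsky, Hils and Martin [8] carried two tools of this theory, polymorphisms and cores, to templates that need not be ω-categorical. Their motivating examples, linear equations and unification, have stable theories. Their general hardness criterion, however, requires all polymorphisms to be essentially unary. We give a criterion that can be read off the first-order theory of the core.

**Tractability and geometry.** The basic dividing line of geometric stability theory separates the *one-based* theories, such as pure sets and modules, from the rest, such as fields and Hrushovski's constructions [14]. Our main result places the tractable cores on one side of it.

**Theorem 1.1.** *Let $T$ be a complete, stable, model-complete core theory with a finite relational signature. If $T$ is not one-based, then its models pp-construct $K_3$, and its CSP is NP-hard.*

The hypothesis refers only to first-order definability. So the conclusion holds for every choice of basic relations that makes $T$ a model-complete core theory. The proof rests on a combinatorial criterion, valid for all templates, which we give in Section 3.

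**Applications.** We show that a model-complete core theory, stable or not, has an NP-hard CSP if it interprets an infinite field. We then use Theorem 1.1 to classify a class of templates with non-trivial geometry.

**Theorem 1.2.** *Let $\mathfrak A$ be a stable ω-categorical structure with a finite relational signature, in which the graph of a group operation on $A$ is pp-definable. Then $\mathfrak A$ pp-constructs $K_3$, or CSP($\mathfrak A$) is in P.*

Finally, we show that finitary polymorphisms need not characterize pp-definability among the definable relations of a model-complete core theory, even in saturated models. This settles the question that closes [8].

**Related work.** Bodirsky, Bradley-Williams, Hrushovski and Spiess [6] recently used Hrushovski constructions to obtain stable ω-categorical CSPs that are NP-complete or undecidable. Their results concern particular structures, whereas Theorem 1.1 covers every stable core theory that is model-complete and not one-based. Dichotomies related to Theorem 1.2 are known for first-order expansions of $(\mathbb R;+,1)$ [9], and for equations and disequations over ω-categorical abelian groups [10]. Our geometric input is due to Hrushovski and Pillay [15]. Six-ary polymorphisms indexed by the edges of a triangle go back to Siggers [17].

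## 2. Preliminaries

### 2.1. Primitive positive constructions

A structure $\mathfrak A$ *pp-constructs* $K_3$ if some pp-definable binary relation on a finite power of $A$ contains a triangle and is 3-colourable. Since 3-colourability is determined by finite subgraphs, this depends only on the theory of $\mathfrak A$. It is unaffected by adding pp-definable relations to $\mathfrak A$. Operations are applied to tuples componentwise.

### 2.2. Theories

All theories are complete. A *model-complete core theory* is one modulo which every formula is equivalent to an existential positive formula [8]. Such a formula is a disjunction of pp-formulas, so:

> (†) Every formula true of a tuple is implied, modulo the theory, by a pp-formula true of that tuple.

We work in a sufficiently saturated model and take algebraic closure $\mathrm{acl}$ with imaginaries. We write $a\equiv_P a'$ if $a$ and $a'$ have the same type over $P$. A stable theory is *one-based* if any two sets $B,C$ are independent over $\mathrm{acl}(B)\cap\mathrm{acl}(C)$.

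A pair $(b,c)$ of imaginaries is a *quasi-design* over $P$ if

- $b\notin\mathrm{acl}(Pc)$ and $c\notin\mathrm{acl}(Pb)$, and
- for all $b'\ne b''$ there are only finitely many $c'$ with $b'c'\equiv_P b''c'\equiv_P bc$.

**Theorem 2.1** ([15]; see [16, Chapter 4, Section 1]). *A stable theory that is not one-based has a quasi-design over some set.*

## 3. A hardness criterion for arbitrary templates

In the following definition, $I$ should be read as an incidence relation between points and lines. The maps $\nu$ and $\mu$ say which tuples count as the same point or line. They need not be definable, and polymorphisms need not respect them. This freedom will let us handle imaginaries.

**Definition 3.1.** A *spider* in $\mathfrak A$ consists of

- pp-definable relations $I\subseteq A^d\times A^e$, $D\subseteq A^d\times A^d$ and $D'\subseteq A^e\times A^e$,
- maps $\nu$ on $A^d$ and $\mu$ on $A^e$, and an integer $k\ge2$,
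- tuples $p,p_i^-,p_i^+\in A^d$ and $\ell_i\in A^e$, for $i\ge 1$,

with the following properties.

**(S1)** $D(x,x')$ implies $\nu(x)\ne\nu(x')$, and $D'(y,y')$ implies $\mu(y)\ne\mu(y')$.

**(S2)** If $\nu(x)\ne\nu(x')$, then $\mu$ takes fewer than $k$ values on $\{y: I(x,y)\wedge I(x',y)\}$.

**(S3)** For all $i$, the tuples $p_i^-,p,p_i^+$ are $I$-related to $\ell_i$, and $D(p_i^-,p)$ and $D(p,p_i^+)$ hold. For all $i<j$ we have $D'(\ell_i,\ell_j)$.

We first need a Ramsey-theoretic observation. A *row in direction $j$* of the grid $[N]^n$ is obtained by fixing all coordinates except the $j$-th.

**Lemma 3.2.** *Let $N$ be sufficiently large in terms of $n$ and $k\ge 2$. If a map $\gamma$ on $[N]^n$ takes fewer than $k$ values on every row, then $\gamma(u)=\gamma(v)$ for some $u,v$ with $u_j<v_j$ for all $j$.*

*Proof.* A *box* is a product of $n$ two-element subsets of $[N]$. Its corners are indexed by $\{0,1\}^n$ according to the order. Colour each box by the equalities that hold between the values of $\gamma$ at its corners. By the product Ramsey theorem, there are $k$-element sets $X_1,\dots,X_n$ such that all boxes inside $X_1\times\dots\times X_n$ have the same colour.

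Consider an edge of the cube $\{0,1\}^n$, in direction $j$. Choose a two-element subset of each $X_m$ with $m\ne j$. The edge selects one element of each, and hence a row. Two of the $k$ entries of this row indexed by $X_j$ have the same value. So the edge is an equality in one box, and therefore in all. As this holds for every edge, $\gamma$ is constant on each box inside the product. Take the least and the greatest corner of such a box. ∎

**Theorem 3.3.** *Every structure that contains a spider pp-constructs $K_3$.*

*Proof.* We may assume that $I,D,D'$ are the relations of $\mathfrak A$. Choose $N$ as in Lemma 3.2 for all $n\le6$. Let $\mathfrak F$ be the finite substructure on the entries of $p$ and of $p_i^\pm,\ell_i$ for $i\le N$.

Let $f\colon\mathfrak F^n\to\mathfrak A$ be a homomorphism with $n\le6$, and put
$$\gamma_f(i_1,\dots,i_n)=\mu\big(f(\ell_{i_1},\dots,\ell_{i_n})\big).$$
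Say that coordinate $j$ *leads* in $f$ if $\gamma_f$ takes at least $k$ values on some row in direction $j$.

**Claim 1.** *Some coordinate leads in $f$.*

If $u_j<v_j$ for all $j$, then $f(\ell_{u_1},\dots,\ell_{u_n})$ and $f(\ell_{v_1},\dots,\ell_{v_n})$ are $D'$-related. Hence $\gamma_f(u)\ne\gamma_f(v)$, and Lemma 3.2 gives the claim.

**Claim 2.** *Suppose that $j$ leads in $f$, witnessed by the row with fixed coordinates $(i_m)_{m\ne j}$. If $x_j=p$ and $x_m\in\{p^-_{i_m},p,p^+_{i_m}\}$ for all $m\ne j$, then*
$$\nu(f(x_1,\dots,x_n))=\nu(f(p,\dots,p)).$$

Since $f$ preserves $I$, both $f(x_1,\dots,x_n)$ and $f(p,\dots,p)$ are $I$-related to $f(\ell_{i_1},\dots,\ell_{i_n})$ for every choice of $i_j$. These lines have at least $k$ values under $\mu$, so the claim follows from (S2).

**Claim 3.** *Let $h\colon\mathfrak F^6\to\mathfrak A$ be a homomorphism, let $\pi\colon[6]\to[3]$, and let $g(z_1,z_2,z_3)=h(z_{\pi(1)},\dots,z_{\pi(6)})$. If $j$ leads in $h$ and $r$ leads in $g$, then $\pi(j)=r$.*

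Suppose that $\pi(j)\ne r$. Let $(i_m)_{m\ne j}$ and $(i'_t)_{t\ne r}$ specify the witnessing rows for $h$ and $g$. For $m\in[6]$ put
$$(x_m,y_m)=\begin{cases}(p^-_{i_m},\ p)&\text{if }\pi(m)=r,\\ (p,\ p^+_{i'_{\pi(m)}})&\text{if }\pi(m)\ne r.\end{cases}$$
We have $x_j=p$, so Claim 2 for $h$ gives $\nu(h(\bar x))=\nu(h(p,\dots,p))$. Moreover $h(\bar y)=g(\bar z)$, where $z_r=p$ and $z_t=p^+_{i'_t}$ for $t\ne r$. So Claim 2 for $g$ gives $\nu(h(\bar y))=\nu(h(p,\dots,p))$ as well. But $D(x_m,y_m)$ holds for every $m$. Hence $D(h(\bar x),h(\bar y))$ holds, contradicting (S1).

Now let $\Gamma$ be the digraph on $A^{F^3}$ that has an edge from $g$ to $g'$ if there is a homomorphism $h\colon\mathfrak F^6\to\mathfrak A$ with
$$g(x,y,z)=h(x,y,x,z,y,z),\qquad g'(x,y,z)=h(y,x,z,x,z,y).$$
Since $\mathfrak F$ is finite, $\Gamma$ is pp-definable in $\mathfrak A$. Taking projections for $h$ shows that the three ternary projections form a triangle.

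A vertex that lies on an edge is a homomorphism, and we colour it by one of its leading coordinates. Colour the other vertices arbitrarily. In each of the six positions, the two displayed expressions have different variables. By Claims 1 and 3, the ends of every edge therefore receive different colours. ∎

For example, let $(V;E)$ be a graph in which any two distinct vertices have boundedly many common neighbours. If some vertex has infinitely many neighbours of degree at least two, then $(V;E,\ne)$ contains a spider, so its CSP is NP-hard.

## 4. Model-complete core theories

### 4.1. Quasi-designs

**Theorem 4.1.** *If a model-complete core theory has a quasi-design over some set, then its models pp-construct $K_3$.*

*Proof.* Let $(b,c)$ be a quasi-design over $P$. By compactness, there are $k\ge2$ and a formula $\rho\in\mathrm{tp}(bc/P)$ such that any two distinct elements have fewer than $k$ common $\rho$-neighbours $c'$.

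We may assume that $P=\emptyset$. Indeed, append the finitely many parameters of $\rho$ to both $b$ and $c$. Let the new formula say that the appended parts agree, that $\rho$ holds with them as parameters, and that they satisfy the stated bound. Neither of the new imaginaries is algebraic over the other.

Let $\nu$ and $\mu$ be the quotient maps from real tuples onto the sorts of $b$ and $c$. The type of $b$ over $c$ is non-algebraic, so it has a non-algebraic extension over any representative of $c$. Conjugating over $c$, we find a representative $\ell$ of $c$ with $b\notin\mathrm{acl}(\ell)$. Likewise there is a representative $p$ of $b$ with $c\notin\mathrm{acl}(p)$.

As $c\notin\mathrm{acl}(p)$, there is a $p$-indiscernible sequence $\ell=\ell_1,\ell_2,\dots$ with pairwise distinct $\mu$-values. As $b\notin\mathrm{acl}(\ell)$, there is an $\ell$-indiscernible sequence with pairwise distinct $\nu$-values that has three consecutive terms $p^-,p,p^+$. For each $i$, choose an automorphism fixing $p$ and sending $\ell$ to $\ell_i$. Let $p_i^\pm$ be the images of $p^\pm$.

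By (†), we can choose pp-formulas

- $I\in\mathrm{tp}(p,\ell)$ implying $\rho(\nu(x),\mu(y))$,
- $D\in\mathrm{tp}(p^-,p)=\mathrm{tp}(p,p^+)$ implying $\nu(x)\ne\nu(x')$,
- $D'\in\mathrm{tp}(\ell_1,\ell_2)$ implying $\mu(y)\ne\mu(y')$.

These data form a spider, and Theorem 3.3 applies. ∎

Theorem 1.1 follows at once from Theorems 2.1 and 4.1.

### 4.2. Tightness of Theorem 1.1

The core assumption is necessary. With the graphs of $+$ and $\times$ as relations, the complex field is stable and not one-based, yet it has a constant endomorphism. Both trivial and vector space geometries occur among tractable cores, as $(\mathbb N;\ne)$ and $(\mathbb Q;+,\ne)$ show.

One-basedness does not by itself bound the complexity. To see this we use the following structures. A *labelled permutation* is a set with a bijection $s$ and a partition into finitely many unary predicates, such that every $s$-orbit has infinitely many isomorphic copies. Its relations are the graph of $s$, the predicates, and $\ne$.

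**Lemma 4.2.** *The theory of a labelled permutation is a stable, one-based, model-complete core theory.*

*Proof.* Take $s$ and $s^{-1}$ as function symbols. A finitely generated substructure is then a finite union of orbits. Every finite part of the quantifier-free type of an element has infinitely many realizations. In a saturated model, the whole type is therefore realized outside any finite union of orbits. Back-and-forth gives quantifier elimination.

It follows that the theory is stable, and that two sets are independent over the orbits that both meet. Negated atoms are existential positive, because $\ne$ is available and the predicates form a partition. ∎

The next argument is in the style of [7].

**Proposition 4.3.** *Every language $L\subseteq\{0,1\}^*$ is polynomial-time Turing equivalent to the CSP of a stable, one-based, model-complete core theory.*

*Proof.* Use the labels $0,1,\#,\square$. Take infinitely many copies of every finite labelled cycle, except those that read $\#w$ with $w\in\{0,1\}^*\setminus L$. A cycle reading $\#w$ has only one $\#$, so it can map only onto a copy of itself. This reduces $L$ to the CSP.

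Conversely, given an instance, identify all variables that are forced to be equal by its equations and by the bijectivity of $s$. Reject if a disequation is violated or a variable has two labels. Give the label $\square$ to all unlabelled variables. The components of $s$ are now labelled paths and cycles. They map injectively to the template unless one of them is a cycle reading $\#w$ with $w\in\{0,1\}^*\setminus L$. Such a cycle was fully labelled by the instance, which is then unsatisfiable. ∎

## 5. Applications

### 5.1. Incidence bounds and fields

Stability is not needed here.

**Corollary 5.1.** *Let $T$ be a model-complete core theory whose models do not pp-construct $K_3$. Let $G$ be a bipartite graph, interpretable with parameters in a model of $T$, in which any two vertices on the left have boundedly many common neighbours. Then the $n$-vertex subgraphs of $G$ have $O(n)$ edges. In particular, no model of $T$ interprets an infinite field.*

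*Proof.* By Theorem 4.1, every edge has one end that is algebraic over the other end and the parameters. By compactness, the edges are covered by finitely many relations, each of bounded degree on one side. This gives the linear bound.

Let $K$ be an infinite field and $X\subseteq K$ a set of size $m$. Abelian groups are amenable, so there is a finite non-empty $B\subseteq K$ with $|B+X\cdot X|\le2|B|$. Consider the lines $y=ax+b$ with $(a,b)\in X\times B$ and the points of $X\times(B+X\cdot X)$. They give at most $3m|B|$ vertices and at least $m^2|B|$ incidences. Two points lie on at most one line, and $m$ is arbitrary. So the linear bound fails. ∎

### 5.2. Expansions of groups

We now prove Theorem 1.2. Suppose that $\mathfrak A$ does not pp-construct $K_3$, and let $\mathfrak M$ be its model-complete core. There are homomorphisms $\mathfrak M\to\mathfrak A\to\mathfrak M$ whose composite is elementary. Hence the first of them preserves and reflects existential positive formulas.

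This has two consequences. First, $\mathfrak M$ is stable, since a formula with the order property in $\mathfrak M$ may be taken to be existential positive (cf. [5]). Second, the given pp-formula defines a group on $M$, since the group axioms can be written as implications between pp-formulas.

If $M$ is finite, we are done by [12, 18]. So assume that $\mathfrak M$ is countably infinite, and thus ω-categorical. We use the following known facts.

- No expansion of $\mathfrak M$ by finitely many constants pp-interprets a structure that pp-constructs $K_3$ [2].
- There are a polymorphism $s$ and self-embeddings $e_1,e_2$ of $\mathfrak M$ with $e_1s(x,y,x,z,y,z)=e_2s(y,x,z,x,z,y)$ for all $x,y,z$ [3].
- Every orbit of tuples over a finite set is pp-definable over that set, by (†).

**Lemma 5.2.** *The group $M$ is abelian.*

*Proof.* The map $s$ is a group homomorphism. So $s(x_1,\dots,x_6)=\alpha_1(x_1)\cdots\alpha_6(x_6)$, where the $\alpha_i$ are homomorphisms with pairwise commuting images.

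Let $c\ne1$. The endomorphism $x\mapsto s(x,\dots,x)$ is injective, so $\alpha_i(c)\ne1$ for some $i$. Suppose that this $i$ is unique. In the identity for $s$, substitute $c$ for the variable in position $i$ on the left, and $1$ for the other two variables. The right side becomes $1$ and the left side does not. So there are at least two such $i$.

Now suppose that we have $r$ non-commuting pairs $(a_j,b_j)$, where elements of different pairs commute. Apply the previous paragraph to each commutator $[a_j,b_j]$. Among the pairs $(\alpha_i(a_j),\alpha_i(b_j))$ we find $2r$ with the same property. If $M$ is non-abelian, $r$ can therefore be arbitrarily large. But $a_1\cdots a_j$ commutes with $b_m$ exactly when $m>j$, which contradicts stability. ∎

We write the group additively. By Theorem 1.1, $\mathfrak M$ is one-based. By [15], every definable subset of $M^n$ is then a Boolean combination of cosets of $\mathrm{acl}(\emptyset)$-definable subgroups. By ω-categoricity there are only finitely many such subgroups for each $n$.

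Hence Morley rank $\mathrm{RM}$ is finite, and every connected definable subgroup is $\mathrm{acl}(\emptyset)$-definable. Each definable set of rank $r$ agrees, up to smaller rank, with a finite union of cosets of connected subgroups of rank $r$. We call these its *top cosets*. A connected subgroup is pp-definable with parameters, since it is the sum of two copies of its generic orbit.

**Lemma 5.3.** *Every subgroup $K\le M^n$ that is pp-definable with parameters is $\mathrm{acl}(\emptyset)$-definable.*

*Proof.* Suppose that $K$ has infinitely many conjugates under $\mathrm{Aut}(\mathfrak M)$. Its connected component $H$ has only finitely many, and $K/H$ is finite. So there are conjugates $K_i$ of $K$ with connected component $H$, and elements $u_i\in K_i$ that are pairwise incongruent modulo $H$.

Fix a finite set over which $H$ is defined. By Ramsey's theorem, we may assume that all pairs $(u_i,u_j)$ with $i<j$ lie in one orbit $O$ over this set. By stability, $O$ is symmetric. On the finite set $(K_1+K_2+K_3)/H$ it induces a graph that has a triangle and no loops. This graph is pp-interpretable with parameters, and every such finite graph pp-constructs $K_3$ [11]. This is a contradiction. ∎

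Say that $R$ is *almost a coset* if it is contained in a definable coset $C$ with $\mathrm{RM}(C\setminus R)<\mathrm{RM}(C)$. In this case $C=R-R+R$, and the subgroup belonging to $C$ is $R-R$.

**Proposition 5.4.** *Every non-empty $R\subseteq M^n$ that is pp-definable with parameters is almost a coset.*

*Proof.* We use induction on the Morley rank $r$ and the degree of $R$. Fix a top coset $C_1$ of $R$, with subgroup $H$. We first show that $b+H$ is a top coset of $R$ for every $b\in R$.

Let $a$ be generic in $C_1$ over $b$ and over parameters for $R$ and $C_1$. The set
$$R'=R\cap(a+b-R)$$
is pp-definable with parameters and contains $a$ and $b$.

Suppose that $R'$ has the same rank and degree as $R$. Then $R$ and $a+b-R$ have the same top cosets, and one of these is $a+b-C_1=b+H$.

Otherwise, $R'$ is almost a coset $b+K$ by induction. By Lemma 5.3, $b+K$ is definable over $\mathrm{acl}(b)$. It contains the generic point $a$ of $C_1$, so $H\subseteq K$. Since $\mathrm{RM}(K)\le r$, the group $H$ has finite index in $K$. Thus $b+H$ lies in $R'$ up to smaller rank, and is again a top coset of $R$.

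It follows that $X=(R+H)/H$ is finite, and that $R$ agrees with $R+H$ up to smaller rank. It remains to show that $X$ is a coset. After a translation, $0\in X$. As $M$ has finite exponent, $X$ generates a finite group $G$, which is a sum of finitely many copies of $X$. So the structure $(G;+,X)$ with all constants is pp-interpretable with parameters.

This structure does not pp-construct $K_3$, so it has an idempotent Taylor polymorphism $t$ [2, 17]. As $t$ is a group homomorphism, the algebra $(G;t)$ is abelian. Finite idempotent abelian Taylor algebras have a Maltsev term [1]. This term is also a group homomorphism, and hence equals $x-y+z$. Since it preserves $X$, the set $X$ is a coset. ∎

Let $q$ bound the arities of the relations of $\mathfrak M$. There are only finitely many cosets of arity at most $q$ that are pp-definable without parameters. We can compute with them in a finite group.

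**Lemma 5.5.** *There is an idempotent group endomorphism $\varrho$ of $M$ that preserves all these cosets, and whose image $E$ is finite and contains a representative of every orbit of tuples of length at most $q$.*

*Proof.* Let $K_1,\dots,K_m$ be the subgroups belonging to the cosets. Regard $W=M\oplus K_1\oplus\dots\oplus K_m$ as a module whose operators are the projections onto the summands and the coordinate maps $K_j\to M$. It is interpretable in $\mathfrak M$, and so is ω-categorical. By Baur's theorem [4], every countable ω-categorical module over a countable ring is a direct sum of finite modules.

Choose a finite direct summand of $W$ that contains the entries of representatives of all the orbits and cosets in question. The projection onto it commutes with the operators. So it restricts to a map $\varrho$ on $M$, and acts on each $K_j$ as $\varrho$ in every coordinate. Thus $\varrho$ preserves each $K_j$. It also fixes a point of each coset, and hence preserves the cosets. ∎

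*Proof of Theorem 1.2.* Consider an instance of CSP($\mathfrak M$) = CSP($\mathfrak A$), with its equations eliminated. For each constraint $c$ we maintain a relation $R_c$ that is pp-definable without parameters. Initially it is the given relation. Repeat the following steps until nothing changes.

1. Reject if some $R_c$ is empty.
2. Let $S$ be the set of assignments that satisfy all the coset constraints $C_c=R_c-R_c+R_c$.
3. Intersect each $R_c$ with the projection $S_c$ of $S$ to the scope of $c$.

No solution is lost, so a rejection is correct. Each $R_c$ is a union of boundedly many orbits, so the number of rounds is linear.

The set $S_c$ is a union of orbits as well. By Lemma 5.5, a representative with entries in $E$ belongs to $S_c$ if and only if it extends to a solution of the coset constraints with values in $E$. Coset constraints over a fixed finite abelian group can be solved in polynomial time [13]. So each round takes polynomial time.

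Suppose that the procedure ends without rejecting. Then $S$ is a coset and $R_c\subseteq S_c\subseteq C_c$ for all $c$. Hence $S_c=C_c$. The fibres of the projection $S\to C_c$ are cosets of a single subgroup. By Proposition 5.4 and additivity of rank, the elements of $S$ that violate $R_c$ form a set of rank less than $\mathrm{RM}(S)$. Finitely many such sets cannot cover $S$, so the instance has a solution. ∎

### 5.3. Finitary polymorphisms

The preservation theorem of [8] uses polymorphisms of infinite arity. Its authors ask whether finitary ones suffice if the template is existential-positively closed, is in addition saturated, or has a model-complete core theory. A modification of their own example on finitary polymorphisms refutes all three versions.

**Proposition 5.6.** *There are a stable model-complete core theory with a finite signature and a formula $R(x)$ such that, in every model, $R$ is preserved by all finitary polymorphisms but is not pp-definable.*

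*Proof.* Let $\mathfrak B$ be the labelled permutation whose orbits are infinite and of three kinds: all blue, all red, and red except for one blue point. Lemma 4.2 applies. In every model of the theory, an orbit is all blue or has at most one blue point.

Let $R(x)$ say that $x$ or $s(x)$ is red, that is, that the orbit of $x$ is not all blue. For finitely many elements of $R$, there is an $i$ such that all of them satisfy the pp-formula "$s^i(x)$ is red". This formula implies $R$. So finitary polymorphisms preserve $R$.

Suppose that a pp-formula $\varphi$ defines $R$. For $i\in\mathbb Z$, choose $a_i\in R$ such that $s^i(a_i)$ is blue. Then $a=(a_i)_{i\in\mathbb Z}$ satisfies $\varphi$ in $\mathfrak B^{\mathbb Z}$, with witnesses in finitely many orbits. The orbit of $a$ has no red point. Any orbit of $\mathfrak B^{\mathbb Z}$ that has a red point has at most one blue point. So these finitely many orbits map injectively and homomorphically to $\mathfrak B$, with the orbit of $a$ going to an all-blue orbit. The image of $a$ satisfies $\varphi$ but not $R$, a contradiction. ∎

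## 6. Concluding remarks and open problems

Unless P = NP, a stable model-complete core theory with a tractable CSP is one-based. For ω-categorical expansions of groups, this leads to a complete classification.

Our results fall short of a dichotomy for all stable ω-categorical templates, and they do not settle the Bodirsky–Pinsker conjecture on reducts of finitely bounded homogeneous structures. We leave two questions.

1. Is the CSP of every one-based ω-categorical structure in P or NP-hard? By Theorem 1.1, a positive answer would cover all stable ω-categorical templates. By Proposition 4.3, ω-categoricity cannot be dropped unless P = NP.
2. Does Theorem 1.1 have an analogue in positive logic, for stable templates without a core companion? Theorem 3.3 remains available in that setting.
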